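\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Exact asymptotics for Toeplitz and composition operators]{Exact asymptotics for Toeplitz operators with tangential support and applications to composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a subdomain of the unit disc whose boundary is $C^1$ and touches the unit circle along an arbitrary closed set of length zero. We determine, up to a factor $1+o(1)$, the eigenvalues of Toeplitz operators on the Hardy and Bergman spaces given by weights on $\partial\Omega$ or on $\Omega$. The formula involves only the local means of the weight and the Green equilibrium measure of $\Omega$. It holds whether the decay is logarithmic, polynomial or faster than every power. We deduce an asymptotic equivalent for the singular values of every compact composition operator with $C^1$ contact, on the Hardy, standard Bergman and weighted Dirichlet spaces. For an arbitrary symbol on the Hardy space, we obtain an equivalent in the slowly varying case, in terms of the Nevanlinna counting function.
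\end{abstract}

\maketitle

\section{Introduction}

When the symbol of a composition operator reaches the unit circle, its singular values are usually known only up to unspecified constants. If the decay is fast, these constants sit in an exponent. The same is true of the Toeplitz operators to which the problem reduces. Our purpose is to compute these numbers up to a factor $1+o(1)$.

Let $H^2$ be the Hardy space of the unit disc $\DD$. For $\alpha>-1$, let $\cA^2_\alpha$ be the Bergman space of the measure $dA_\alpha=\frac{\alpha+1}{\pi}(1-|z|^2)^\alpha dA$. A positive measure $\mu$ and a function $b\ge0$ on $\DD$ define Toeplitz operators by
$$
\langle T_\mu f,f\rangle=\int|f|^2d\mu\quad(f\in H^2),\qquad
\langle T_bf,f\rangle=\int|f|^2b\,dA_\alpha\quad(f\in\cA^2_\alpha).
$$
For $\alpha>0$, the space $\cH_\alpha$ has the norm $\|f\|^2=|f(0)|^2+\|f'\|^2_{\cA^2_\alpha}$. This scale consists of the weighted Dirichlet spaces, the Hardy space ($\alpha=1$) and the standard Bergman spaces. An analytic self map $\varphi$ of $\DD$ induces the operator $C_\varphi f=f\circ\varphi$.

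Luecking \cite{Lu} described the Toeplitz operators in the Schatten classes. El-Fallah and El Ibbaoui \cite{EE} went on to individual eigenvalues: if the decay is at most polynomial, its order is that of the rearranged local means of the symbol. They deduced the order of $s_n(C_\varphi,\cH_\alpha)$ for a class of conformal maps with one tangential contact point. When the decay is faster than polynomial, their Theorem D gives only $s_n=O(n^{-A})$ for every $A$. On $H^2$, upper and lower bounds for several families of symbols are due to Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite{LQR1} and to Queff\'elec and Seip \cite{QS}.

Asymptotic equalities are known in two extreme situations. In the first, the measure stays away from the circle; see Parfenov \cite{Pa1}, and \cite{LQR2} for $n$th root asymptotics. In the second, its support meets the circle in a set of positive length \cite{Pa2,Pu}. We treat tangential contact along a null set, for which we know of no earlier result of this precision.

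Let $\gamma:\mathbb R/2\pi\mathbb Z\to[0,1/3]$ be a $C^1$ function whose zero set $Z$ is nonempty and has measure zero. Put
$$
\zeta(\theta)=(1-\gamma(\theta))e^{i\theta},\qquad
\Omega=\{re^{i\theta}:0\le r<1-\gamma(\theta)\},\qquad \Sigma=\partial\Omega\cap\DD .
$$
We identify $\Sigma$ with $\{\gamma>0\}$, and write $\theta\to Z$ when $\theta\in\Sigma$ and $\gamma(\theta)\to0$. Let $\sigma$ be the Green equilibrium measure of $\Omega$. It is an infinite measure on $\Sigma$, and
$$
\int\log\Big|\frac{1-\bar az}{z-a}\Big|\,d\sigma(a)=1\qquad(z\in\Omega\cup\Sigma).
$$
Let $w(\theta)$ be a weight with $\log w\in VMO$. We assume that
$$
\hat w(\theta):=\frac1{2\gamma(\theta)}\int_{\theta-\gamma(\theta)}^{\theta+\gamma(\theta)}w(s)\,ds\longrightarrow0\qquad(\theta\to Z),
$$
which is necessary for compactness. Define $W$ and $t_n$ by
\begin{equation}\label{W}
W(t)=\frac12\int_\Sigma\log^+\frac{\hat w}{t}\,d\sigma,\qquad W(t_n)=n .
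\end{equation}

\medskip
{\bf Theorem A.} {\it Let $\mu$ be a locally finite positive measure on $\DD$ which coincides, outside a compact subset of $\DD$, with the measure $w\,d\theta/2\pi$ on $\Sigma$. Then $T_\mu$ is compact on $H^2$ and}
$$
\lambda_n(T_\mu)\sim t_n .
$$

Nothing is assumed about the structure of $Z$ or the rate of decay. For power decay the theorem is a Weyl law: if
\begin{equation}\label{W0}
W_0(t):=\frac1{4\pi}\int_\Sigma\log^+\frac{\hat w(\theta)}{t}\,\frac{d\theta}{\gamma(\theta)}\sim Ct^{-p},
\end{equation}
then $\lambda_n\sim(C/n)^{1/p}$. For faster decay it contains more information than the leading term of the counting function.

The same sequence appears on all the Bergman spaces. Let $H$ be the harmonic extension of $\log w$ to $\Omega$.

\medskip
{\bf Theorem B.} {\it Let $\alpha>-1$. Let $b\ge0$ be locally integrable on $\DD$, with $b(z)=0$ when $z\notin\Omega$ and $|z|$ is close to $1$. Suppose that
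$$
b(z)\sim e^{H(z)}\Big(\frac{\dist(z,\partial\Omega)}{1-|z|}\Big)^\alpha\qquad(z\in\Omega,\ |z|\to1).
$$
Then $T_b$ is compact on $\cA^2_\alpha$ and $\lambda_n(T_b)\sim t_n$.}
\medskip

We say that $\varphi$ has \emph{$C^1$ contact} if there are $r_0<1$ and a $C^1$ function $\gamma$, with values in $[0,1/3]$ and vanishing somewhere, with the following property: in the annulus $r_0<|z|<1$, the map $\varphi$ takes each value in $\Omega$ exactly once and takes no other value. Every conformal map onto a $C^1$ Jordan subdomain of $\DD$ which touches the circle has $C^1$ contact. Away from the circle, neither smoothness nor univalence is required. Let $m_\varphi$ be the image of normalized Lebesgue measure on $\TT$ under $\varphi$, and let
$$
\varpi(\theta)=\frac{\pi}{\gamma(\theta)}\,m_\varphi\big(\{\zeta(s):|s-\theta|\le\gamma(\theta)\}\big).
$$
For univalent $\varphi$, this is the mean density of harmonic measure.

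\medskip
{\bf Theorem C.} {\it Let $\alpha>0$. Suppose that $\varphi$ has $C^1$ contact and that $C_\varphi$ is compact on $\cH_\alpha$. Then $Z$ has measure zero and
$$
s_n(C_\varphi,\cH_\alpha)\sim\tau_n,\qquad\text{where}\quad\int_\Sigma\log^+\frac{\varpi^{\alpha/2}}{\tau_n}\,d\sigma=n .
$$
The formula for $\alpha=1$ also holds on $H^2$ with its usual norm.}
\medskip

Now let $\varphi$ be univalent, with $\overline{\varphi(\DD)}\cap\TT=\{1\}$. Suppose that $\varphi(\DD)$ is given near $1$ by $1-r>\gamma(|\theta|)$, where $\gamma$ is positive and $C^1$ on $(0,1]$ and
\begin{equation}\label{g}
\gamma'(t)=O(\gamma(t)/t),\qquad\int_0^1\frac{\gamma(t)^2}{t^3}dt<\infty,\qquad
\Gamma(t):=\frac2\pi\int_t^1\frac{\gamma(s)}{s^2}ds\to\infty\quad(t\to0).
\end{equation}
Except for the continuity of $\gamma'$, these conditions are weaker than those of \cite[Theorem D]{EE}. The two cases of that theorem are replaced by one formula.

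\medskip
{\bf Theorem D.} {\it Under \eqref{g}, the limit $c=\lim_{r\to1}|(\varphi^{-1})'(r)|e^{\Gamma(1-r)}$ exists in $(0,\infty)$, and for every $\alpha>0$}
$$
s_n(C_\varphi,\cH_\alpha)\sim\big(ce^{-\Gamma(y_n)}\big)^{\alpha/2},\qquad\text{\it where}\quad
\int_{y_n}^1\frac{\Gamma(y_n)-\Gamma(x)}{\gamma(x)}\,dx=\frac{2\pi n}{\alpha}.
$$

\begin{cor}\label{ex} Let $\kappa>0$.
\begin{enumerate}
\item If $\gamma(t)=\kappa t/\log(e/t)$, then
$$s_n(C_\varphi,\cH_\alpha)\sim c^{\alpha/2}\Big(\frac{\alpha}{4\pi^2n}\Big)^{\alpha\kappa/2\pi}.$$
\item If $\gamma(t)=\kappa t/\log^q(e/t)$ with $1/2<q<1$, then
$$s_n(C_\varphi,\cH_\alpha)\sim c^{\alpha/2}\exp\left[\frac{\alpha\kappa}{\pi(1-q)}\left(1-\Big(\frac{2\pi^2(1+q)n}{\alpha}\Big)^{(1-q)/2}\right)\right].$$
\item Let $\varphi=\exp(-g\log^\vartheta(1/g))$ be the Shapiro--Taylor map \cite{ST}, where $\vartheta>0$ and $g$ maps $\DD$ conformally onto a small half disc $\{\re\xi>0,\ |\xi|<\delta\}$, with $g(1)=0$. Then
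$$s_n(C_\varphi,H^2)\sim|g'(1)|^{-1/2}(4\pi^2n)^{-\vartheta/4}.$$
\end{enumerate}
\end{cor}

For slow decay on $H^2$ no geometric hypothesis is needed. Let $N_\varphi$ be the Nevanlinna counting function. Let $N_\varphi^*$ be the decreasing rearrangement of $N_\varphi(z)/\log(1/|z|)$ with respect to $dA/(1-|z|^2)^2$. The next result is a counterpart, for singular values, of Shapiro's formula for the essential norm \cite{Sh}.

\medskip
{\bf Theorem E.} {\it Let $\varphi$ be any analytic self map of $\DD$ such that $C_\varphi$ is compact on $H^2$. If $N^*_\varphi>0$ and $N^*_\varphi(2x)\sim N^*_\varphi(x)$ as $x\to\infty$, then $s_n(C_\varphi,H^2)^2\sim N_\varphi^*(n)$.}
\medskip

Both bounds in Theorem A use finite Blaschke products. The lower bound combines Jensen's inequality with the antipodal argument of Fisher and Micchelli \cite{FM} (see also \cite{FS}). For the upper bound we restrict $T_\mu$ to a subspace $BH^2$, as in \cite{LQR1,QS}. The main task is to choose $B$ with no loss in the constant. We cut a measure into cells of mass one and start from their centres of mass, a standard device in potential theory \cite{To}. We then move each zero inwards by a large multiple of the chord of its cell. The first order effects of these displacements add up to a contour integral, which can be computed exactly.

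Section 2 collects the geometric facts we need, and Section 3 contains two general arguments. Theorems A, B and C are proved in Sections 4, 5 and 6. Section 7 treats one contact point and the examples. The last section contains the proof of Theorem E.

\medskip
\noindent{\bf Notations:} $x\lesssim y$ means $x\le Cy$, and $x\asymp y$ means $x\lesssim y\lesssim x$. We write $x\sim y$ when $x/y\to1$. The mean of a function $f$ over an interval $J$ is $f_J$. We put
$$
v=\log\hat w,\qquad I_R(\theta)=[\theta-R\gamma(\theta),\theta+R\gamma(\theta)],\qquad z_\theta=(1-2\gamma(\theta))e^{i\theta}.
$$
The Green function of $\DD$ is $G(z,a)=\log|(1-\bar az)/(z-a)|$, and $G\nu=\int G(\cdot,a)\,d\nu(a)$. The Poisson kernel is $P_a(\xi)=(1-|a|^2)/|\xi-a|^2$.

\section{Preliminaries}

\subsection{Compact operators}
For a positive compact operator $T$, let $\cN(t,T)$ be the number of eigenvalues larger than $t$. By the min-max principle it increases with $T$, and
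\begin{equation}\label{KF}
\cN(s+t,T+K)\le\cN(s,T)+\cN(t,K).
\end{equation}
We call $K\ge0$ \emph{negligible} if $\cN(t,K)=O(\log(1/t))$ as $t\to0$. The Toeplitz operator of a finite measure with compact support in $\DD$ is negligible, as one sees by restricting it to the functions divisible by $z^n$.

Let $u$ be analytic and zero free, with $\log u\in VMOA$. The operator $V_uf(z)=\int_0^zfu'/u$ is compact on $H^2$ \cite{AS}, and
\begin{equation}\label{V}
\big((I-V_u)f\big)'=u\,(f/u)'.
\end{equation}
Hence $I-V_u$ is injective on the space of all analytic functions, and invertible on $H^2$.

\subsection{Smooth domains}
By the John--Nirenberg inequality \cite{Ga}, if $\log f\in VMO$ and $p<\infty$, then
\begin{equation}\label{JN}
\frac1{|J|}\int_J\big|(f/f_J)^{\pm1}-1\big|^p\to0\qquad\text{uniformly as }|J|\to0 .
\end{equation}
Let $F:\DD\to\Omega$ be conformal, with $F(0)=0$ and $F'(0)>0$. We use the following classical properties of $C^1$ Jordan domains \cite[Chapters 3, 7 and 11]{Po}. The function $\arg F'$ is continuous on $\overline\DD$, so $\log F'\in VMOA$. For each $R$,
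\begin{equation}\label{aff}
F(z)-F(a)\sim F'(a)(z-a)\qquad\big(|a|\to1,\ z\in\overline\DD,\ |z-a|\le R(1-|a|)\big)
\end{equation}
uniformly. In particular $\dist(F(a),\partial\Omega)\sim(1-|a|)|F'(a)|$. The conformal map onto the exterior of $\Omega$ satisfies the analogue of \eqref{aff}. The interior and exterior harmonic measures have densities, with respect to $d\theta$, whose logarithms are in $VMO$ (see also \cite{JK}). These densities are $A_\infty$ weights, so composition with $F$ preserves $VMO$.

\subsection{The equilibrium measure}
Let $U=1$ on $\Omega\cup\Sigma$. On each component of $\DD\setminus\overline\Omega$, let $U$ be the harmonic measure of $\Sigma$. Then $U$ is bounded and superharmonic in $\DD$, with radial limit $0$ off $Z$. By the Riesz decomposition, $U=G\sigma$ with $\sigma=-\Delta U/2\pi$. This defines $\sigma$. If $\Phi$ maps a component conformally onto a strip, with $\im\Phi=U$, then $d\sigma=|d\Phi|/2\pi$ on the corresponding arc of $\Sigma$.

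Since $\gamma\ge0$, its derivative vanishes on $Z$. So, for fixed $R$, $\gamma/\gamma(\theta)\to1$ uniformly on $I_R(\theta)$ as $\theta\to Z$.

\begin{lem}\label{flat}
We have $d\sigma=\rho\,d\theta/2\pi$, where $\rho^{\pm1}\in L^p_{\rm loc}(\Sigma)$ for all $p<\infty$. For fixed $R$ and $p$, as $\theta\to Z$,
\begin{enumerate}
\item $|J|^{-1}\int_J|(\rho/\rho_J)^{\pm1}-1|^p\to0$, uniformly over the intervals $J\subset I_R(\theta)$;
\item $\gamma(\theta)\rho_{I_R(\theta)}\to1$;
\item the oscillation of $v$ on $I_R(\theta)$ tends to $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ map $\{|\xi|>1\}$ conformally onto the exterior of $\Omega$, fixing $\infty$, and let $g=\log|E^{-1}|$. The function $(1-U)\circ E$ is positive and harmonic on the outer side of the arcs $E^{-1}(\Sigma)$, and vanishes on them. By reflection, its normal derivative there is continuous and positive. This derivative is the density of $\sigma$ with respect to exterior harmonic measure. Denote it by $\chi$. The first assertion follows.

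Let $\theta\to Z$, and use the coordinate $x+iy=i(1-ze^{-i\theta})/\gamma(\theta)$. Then $\DD\setminus\overline\Omega$ tends, locally in $C^1$, to the strip $0<y<1$. The bounded Dirichlet problem in the strip has a unique solution, so $U\to\min(y,1)$ locally uniformly in $y>0$. By \eqref{aff}, the rescaled map $E$ becomes affine, and $g/g(e^{i\theta})\to1-y$ for $y\le1$. Reflection and the Cauchy estimates now give $g(e^{i\theta})\chi\to1$ uniformly on $I_R(\theta)$. Thus (1) follows from \eqref{JN} for exterior harmonic measure. The Laplacians of $U$ converge weakly, so $\sigma(I_R(\theta))\to R/\pi$, which is (2). Part (3) follows from \eqref{JN} for $w$.
\end{proof}

Divide $\Sigma$ into intervals $Q$ with $\int_Qd\theta/\gamma=1$. The letter $Q$ will always denote one of these. Since $\gamma$ is Lipschitz, $\gamma\asymp|Q|$ on $Q$, and infinitely many $Q$ accumulate at each end of each component of $\Sigma$. By Lemma \ref{flat} and \eqref{JN}, as $Q\to Z$,
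\begin{equation}\label{Q}
\sigma(Q)\to\frac1{2\pi},\qquad\operatorname{osc}_Qv\to0,\qquad\int_Q\big(|\log w-v|+|\log(\gamma\rho)|\big)d\sigma\to0 .
\end{equation}
In particular $\sigma(Q)\asymp1$ for all $Q$.

\begin{lem}\label{mean}
As $\theta\to Z$, we have $\int G(\zeta(\theta),\cdot)\,|v-v(\theta)|\,d\sigma\to0$.
\end{lem}

\begin{proof}
Fix a large $R$. The integral over $I_R(\theta)$ tends to $0$, by Lemma \ref{flat}(3) and $G\sigma\le1$. If $Q\not\subset I_R(\theta)$, then $|s-\theta|$ varies by a bounded factor for $s\in Q$. Moreover,
$$
G(\zeta(\theta),\zeta(s))\lesssim\frac{\gamma(\theta)\gamma(s)}{|s-\theta|^2},\qquad
\int_Q\gamma\,|v-v(\theta)|\,d\sigma\lesssim\int_Q\big(1+|\log w-v(\theta)|\big)ds .
$$
So the rest of the integral is at most a constant times
$$
\int_{|s-\theta|\gtrsim R\gamma(\theta)}\frac{\gamma(\theta)}{|s-\theta|^2}\big(1+|\log w(s)-v(\theta)|\big)ds\lesssim\frac{\log R}{R},
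$$
since $\log w\in BMO$. Let $R\to\infty$.
\end{proof}

\begin{lem}\label{ess}
Let $d\mu_0=(w/\hat w)\,d\theta/2\pi$ on $\Sigma$. Then $T_{\mu_0}$ is bounded on $H^2$, with essential norm at most $1$.
\end{lem}

\begin{proof}
By \eqref{JN}, the difference between $\mu_0$ and $|d\zeta|/2\pi$ has variation $o(|Q|)$ on $Q$. Its variation is therefore a vanishing Carleson measure, and we may replace $\mu_0$ by $|d\zeta|/2\pi$. We must then estimate the map $f\mapsto g=u\cdot f\circ F$, where $u=\sqrt{F'}$. Put
$$
\mathcal E(f)=\frac1\pi\int|f'|^2(1-|z|^2)\,dA=\sum\frac n{n+1}|\hat f(n)|^2 .
$$
By \eqref{V} and the Schwarz--Pick inequality $|F'|(1-|z|^2)\le1-|F|^2$, we have $\mathcal E((I-V_u)g)\le\mathcal E(f)$. So the map is bounded. If $f$ runs through a weakly null sequence of unit vectors, then $g$ tends weakly to $0$, and $\|g\|^2=\mathcal E((I-V_u)g)+o(1)\le1+o(1)$.
\end{proof}

\section{Two general arguments}

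Let $\ell(t)=\sigma\{\hat w>t\}$. Along a chain $Q_1,Q_2,\dots$ of adjacent intervals, \eqref{Q} gives $v=o(j)$ on $Q_j$. Hence, for $\eps>0$,
\begin{equation}\label{gap}
W(e^{-\eps}t)-W(t)\ge\frac\eps2\,\ell(t),\qquad\frac{\ell(t)}{\log(1/t)}\to\infty\quad(t\to0).
\end{equation}
Errors of size $O(\log(1/t))$ in $W$ are therefore harmless. In particular, $t_n$ changes only by a factor $1+o(1)$ if $\hat w$ is replaced by a locally bounded function equivalent to it as $\theta\to Z$.

We say that a positive compact operator $T$ is \emph{governed by $W$} if, for every $\eps>0$,
$$
W(e^\eps t)\le\cN(t,T)\le W(e^{-\eps}t)\qquad\text{for all small }t.
$$
Taking $t=e^{-\eps}t_n$ and $t=e^{2\eps}t_n$, we see that this implies $\lambda_n(T)\sim t_n$.

\begin{lem}\label{stab}
Let $T$ be governed by $W$. A positive operator $T'$ is governed by $W$ in each of the following cases.
\begin{enumerate}
\item For every $\eps>0$ there is a negligible $K$ with $e^{-\eps}T-K\le T'\le e^\eps T+K$.
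\item $T$ and $T'$ are the Toeplitz operators, on the same space, of two locally finite measures whose ratio tends to $1$ as $|z|\to1$.
\item $T=A^*A$ and $T'=A'^*A'$, where $A'=Y^{-1}AX$, the operators $X,Y$ are invertible, and $X^*X-cI$, $Y^*Y-cI$ are compact for the same $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{KF} and \eqref{gap}, and (2) is a special case. In (3) we may take $c=1$. Up to finite rank operators, $XX^*$ and $(YY^*)^{-1}$ lie between $e^{-\eps}I$ and $e^\eps I$. Apply (1) first to $AA^*$ and $AXX^*A^*$, and then to $(AX)^*AX$ and $A'^*A'$.
\end{proof}

The next bound holds for every measure. Its topological step is that of \cite{FM}.

\begin{prop}\label{low}
Let $T_\mu$ be compact on $H^2$. Let $\tau\ne0$ be a finite positive measure with compact support in $\DD$, such that $G\tau\le1$, $\tau\ll\mu$ and $\log(d\tau/d\mu)\in L^1(\tau)$. Let $f$ be the outer function with $|f|^2=\int P_a\,d\tau(a)$ on $\TT$. Then
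$$
\tau(\DD)\log\lambda_{n+1}(T_\mu)\ge\int\log\frac{|f|^2}{d\tau/d\mu}\,d\tau-2n\qquad(n\ge0).
$$
\end{prop}

\begin{proof}
Let $x$ be a unit vector of $\mathbb C^{n+1}$. By the Carath\'eodory--Fej\'er theorem, there is a unique function of least $H^\infty$ norm whose Taylor coefficients begin with $x$. It is a positive multiple of a Blaschke product $B_x$ of degree at most $n$. The map $x\mapsto B_x$ is odd, and by uniqueness it is continuous for locally uniform convergence. So $x\mapsto B_xf$ is weakly continuous in $H^2$. By the Borsuk--Ulam theorem, some $B=B_x$ makes $Bf$ orthogonal to the first $n$ eigenvectors of $T_\mu$. Since $\|Bf\|^2=\tau(\DD)$,
$$
\lambda_{n+1}\ge\frac1{\tau(\DD)}\int\frac{|Bf|^2}{d\tau/d\mu}\,d\tau .
$$
Apply Jensen's inequality, and note that $\int\log|B|\,d\tau=-\sum_{B(a)=0}G\tau(a)\ge-n$.
\end{proof}

\section{Estimates of the counting function of $T_\mu$}

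In this section $d\mu=w\,d\theta/2\pi$ on $\Sigma$. Since $\mu=\hat w\mu_0$ and $\hat w\to0$, the operator $T_\mu$ is compact.

Fix $\eps\in(0,1)$. Let $S=S_t$ be the union of the components of $\{v>\log t-\eps\}$ which meet the compact set $\{v\ge\log t\}$. It is a finite union of intervals, relatively compact in $\Sigma$. Lemma \ref{flat} has the following two consequences.
\begin{itemize}
\item[(S1)] Given $R$, if $v(\theta)\ge\log t$ and $\theta$ is close enough to $Z$, independently of $t$, then $I_R(\theta)\subset S$.
\item[(S2)] As $t\to0$, the endpoints of the components $J$ of $S$ tend to $Z$, and $\min_J\sigma(J)\to\infty$.
\end{itemize}
For (S2), note that $v=\log t-\eps$ at an endpoint $\theta$. Hence $v<\log t$ on $I_R(\theta)$ for small $t$, and $J$ contains half of this interval.

\subsection{Lower estimate}

\begin{prop}\label{lower}
For small $t$ we have $\cN(e^{-2\eps}t,T_\mu)\ge W(t)$.
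\end{prop}

\begin{proof}
Apply Proposition \ref{low} to $\tau=\sigma|_S$, so that $d\tau/d\mu=\rho/w$ on $S$. We get
\begin{equation}\label{three}
\sigma(S)\log\lambda_{n+1}\ge\int_Sv\,d\sigma-2n+\int_S\big(\log w-v-\log(\gamma\rho)\big)d\sigma+\int_S\log(\gamma|f|^2)\,d\sigma .
\end{equation}
The second integral is $o(\sigma(S))$, by \eqref{Q} and (S2). We claim that the third is at least $-o(\sigma(S))$.

Let $\theta\in S$, and write $z=\zeta(\theta)$ and $\gamma=\gamma(\theta)$. Parametrize $\TT$ by $e^{i(\theta+\gamma x)}$. Harmonic measure at $z$ has density $\asymp1/(1+x^2)$, and this density tends to $1/\pi(1+x^2)$ as $\theta\to Z$. By (S2), $\theta$ lies in some $Q\subset S$ or in a neighbour of such a $Q$. Harnack's inequality then gives $\gamma|f|^2\gtrsim\gamma P_z\asymp1/(1+x^2)$ on $\TT$. Since $f$ is outer, $\log(\gamma|f(z)|^2)\ge-C$.

Suppose in addition that $I_R(\theta)\subset S$, and let $\theta\to Z$. By Lemma \ref{flat},
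$$
\liminf\gamma|f(e^{i(\theta+\gamma x)})|^2\ge h_R(x):=\frac1\pi\int_{-R}^R\frac{dy}{1+(x-y)^2}.
$$
Fatou's lemma gives
$$
\liminf\log(\gamma|f(z)|^2)\ge\int_{\mathbb R}\frac{\log h_R(x)}{\pi(1+x^2)}\,dx,
$$
and the right side tends to $0$ as $R\to\infty$. The points not covered by this argument lie in a fixed compact subset of $\Sigma$, or in $I_{2R}(\theta')$ for an endpoint $\theta'$ of $S$. By (S2), their measure is $o(\sigma(S))$. This proves the claim.

Finally, $\int_S(v-\log t)\,d\sigma\ge2W(t)-\eps\sigma(S)$. With $n=\lfloor W(t)\rfloor$, inequality \eqref{three} becomes $\log\lambda_{n+1}\ge\log t-\eps-o(1)$.
\end{proof}

\subsection{Upper estimate}
On each component $J$ of $S$ put
$$
d\nu=\Big(\frac{v-\log t}{2}+\eps_J\Big)d\sigma,
$$
where $\eps_J\in[\eps,2\eps]$ is chosen so that $\nu(J)$ is an integer. This is possible for small $t$, by (S2). Put $\nu=0$ off $S$. Then
\begin{equation}\label{nu}
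\frac{d\nu}{d\sigma}\ge\frac\eps2\ \text{ on }S,\qquad
\frac{d\nu}{d\sigma}\ge\frac{v-\log t}{2}\ \text{ on }\Sigma,\qquad\nu(S)\le W(e^{-4\eps}t).
\end{equation}
The potential $G\nu$ may be very large. The following lemma reproduces it with a small absolute error.

\begin{lem}\label{disc}
There is a compact set $\Sigma_0\subset\Sigma$ such that, for every small $t$, some Blaschke product $B$ of degree $\nu(S)$ satisfies
$$
\log|B|\le-G\nu+\eps\qquad\text{on }\{v\ge\log t\}\setminus\Sigma_0 .
$$
\end{lem}

\begin{proof}
Constants in this proof may depend on $\eps$. Choose $M\ge1$ with $4e^{-2\pi M}<\eps$. Cut $S$ into intervals $J_k$ with $\nu(J_k)=1$, which we call cells, and let $d_k=|J_k|$. Let $p_k$ and $p_k'$ be the initial and final points of the arc $\zeta(J_k)$. The zeros of $B$ are
$$
a_k=c_k+iM(p_k'-p_k),\qquad\text{where}\quad c_k=\int_{J_k}\zeta\,d\nu .
$$
Since $\sigma(J_k)\le2/\eps$, we have $d_k\lesssim\min_{J_k}\gamma$. On compact subsets of $\Sigma$, $d\nu/d\sigma\to\infty$ as $t\to0$. Hence $\max d_k\to0$. Since $\re(i\zeta'\bar\zeta)=-|\zeta|^2$, it follows that $|a_k|<|c_k|<1$ for small $t$.

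Consider a sequence of pairs $(t,\theta)$ with $t\to0$, $\theta\to Z$ and $v(\theta)\ge\log t$. Write $z=\zeta(\theta)$, $\gamma=\gamma(\theta)$ and $\Lambda(a)=\log\frac{a-z}{1-\bar za}$. Then
$$
\log|B(z)|+G\nu(z)=\sum_ke_k,\qquad e_k=\re\Lambda(a_k)-\int_{J_k}\re\Lambda\,d\nu .
$$
It suffices to find a subsequence along which $\limsup\sum e_k\le4e^{-2\pi M}$.

Number the cells in the component of $\theta$ consecutively, with $\theta\in J_0$, and fix a large $N$. Call these cells \emph{near} if $|k|\le N$, and call all other cells of $S$ \emph{far}. By (S1), the $2N+1$ near cells eventually exist. Their union $S_N$ lies in some $I_R(\theta)$ with $R$ fixed. By \eqref{nu} and Lemma \ref{flat}(3), $d\nu/d\sigma$ is constant up to a factor $1+o(1)$ on every such interval.

\smallskip
\emph{Step 1: size of the far cells.} Let $r_k=\dist(\theta,J_k)$. We show that
\begin{equation}\label{far}
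\limsup\ \sup_{\rm far}\frac{d_k}{r_k}\lesssim N^{-2/3},\qquad
\limsup\sum_{\rm far}\frac{\gamma\,d_k^2}{r_k^2(r_k+\gamma)}\lesssim N^{-1/3}.
\end{equation}
Fix a large $R$. If $r_k\le R\gamma$, let $J$ be the smallest interval containing $\theta$ and $J_k$. Then $\nu(J)\ge|k|$. H\"older's inequality $d_k\le(\int_{J_k}\rho)^{2/3}(\int_J\rho^{-2})^{1/3}$ and Lemma \ref{flat}(1) eventually give
$$
\frac{d_k}{r_k+d_k}\le2|k|^{-2/3}.
$$
So these cells satisfy \eqref{far}, with constants independent of $R$. For the other cells, $d_k\lesssim\gamma+o(r_k)$ uniformly. This follows from $\gamma'|_Z=0$ when $r_k$ is small, and from $\max d_k\to0$ otherwise. Thus $d_k/r_k\lesssim1/R+o(1)$, and these cells contribute at most $C\gamma\sum d_k/r_k^2\lesssim1/R$ to the sum. Let $R\to\infty$.

\smallskip
\emph{Step 2: sum over the far cells.} For $a\in\DD$,
$$
\Lambda'(a)=\frac{1-|z|^2}{(a-z)(1-\bar za)},\qquad|\Lambda''(a)|\le\frac{2|\Lambda'(a)|}{|a-z|}.
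$$
Take $N$ large in terms of $M$. By \eqref{far}, $|\Lambda''|\lesssim\gamma/(r_k^2(r_k+\gamma))$ on the convex hull of $\zeta(J_k)\cup\{a_k\}$. Expand $\Lambda$ at the centre of mass $c_k$. The linear term has integral zero against $\nu$, so
$$
e_k=\re\Big(iM\int_{\zeta(J_k)}\Lambda'(a)\,da\Big)+O\Big(\frac{M^2\gamma\,d_k^2}{r_k^2(r_k+\gamma)}\Big).
$$
By (S1), the integral of $|\Lambda'|$ over $\partial\Omega\setminus\zeta(S)$ tends to $0$. Therefore
\begin{equation}\label{contour}
\sum_{\rm far}e_k=-M\im\int_{\partial\Omega\setminus\zeta(S_N)}\Lambda'(a)\,da+O(M^2N^{-1/3})+o(1).
\end{equation}

\smallskip
\emph{Step 3: the near cells.} Use the coordinate $(a-z)/(d_0\zeta'(\theta))$. Pass to a subsequence, independent of $N$, along which $c_0\to x_0\in[-\frac12,\frac12]$ and $1/\bar z\to-ih$, with $0<h\le\infty$. Apply Lemma \ref{flat}(1) to $S_N$. The near arcs tend to the unit intervals centred at $x_0+k$, the density of $\nu$ tends to $1$ in $L^2$, and $a_k\to x_0+k+iM$. Hence $\sum_{\rm near}e_k\to E_N(0)-E_N(h)$, where $E_N(\infty)=0$ and
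$$
E_N(h)=\sum_{|k|\le N}\log|x_0+k+i(M+h)|-\int_{|x-x_0|\le N+1/2}\log|x+ih|\,dx .
$$
The function $\arg(a-z)$ increases by $\pi$ along $\partial\Omega\setminus\{z\}$, and changes by $o(1)$ on each of the two arcs of $\zeta(S_N)\setminus\{z\}$. The total change of $\arg(a-1/\bar z)$ along $\partial\Omega$ is $0$. So the imaginary part in \eqref{contour} tends to $\pi-\vartheta_N(h)$. Here $\vartheta_N(h)$ is the angle subtended at $-ih$ by the interval $|x-x_0|\le N+\frac12$, and $\vartheta_N(\infty)=0$. We obtain
$$
\limsup\sum_ke_k\le\big[E_N(0)-\pi M\big]-\big[E_N(h)-M\vartheta_N(h)\big]+CM^2N^{-1/3}.
$$
Let $N\to\infty$. For finite $h\ge0$ we have $\vartheta_N(h)\to\pi$. Euler's product for the sine and Stirling's formula give
$$
E_N(h)\to\log\big|2\sin\pi(x_0+i(M+h))\big|-\pi h=\pi M+\log\big|1-e^{2\pi ix_0-2\pi(M+h)}\big| .
$$
Each bracket therefore has a limit of modulus at most $2e^{-2\pi M}$.
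\end{proof}

\begin{prop}\label{upper}
For small $t$ we have $\cN(e^{4\eps}t,T_\mu)\le W(e^{-5\eps}t)$.
\end{prop}

\begin{proof}
By \eqref{nu}, Lemma \ref{mean} and $G\sigma=1$ on $\Sigma$, we can enlarge $\Sigma_0$, independently of $t$, so that
$$
2G\nu\ge G(v\sigma)-\log t\ge v-\log t-\eps\qquad\text{on }\Sigma\setminus\Sigma_0 .
$$
Lemma \ref{disc} gives $|B|^2\hat w\le e^{3\eps}t$ on $\{v\ge\log t\}\setminus\Sigma_0$. The same inequality is trivial where $v<\log t$. To take care of $\Sigma_0$, multiply $B$ by $z^j$ with a suitable $j=O(\log(1/t))$. Then $|z^jB|^2\mu\le e^{3\eps}t\,\mu_0$.

By Lemma \ref{ess}, the form of $T_{\mu_0}$ is at most $e^\eps\|f\|^2$ on a subspace $\mathcal M$ of finite codimension, independent of $t$. So the form of $T_\mu$ is at most $e^{4\eps}t\|f\|^2$ on $z^jB\mathcal M$. This subspace has codimension at most $W(e^{-4\eps}t)+O(\log(1/t))$. Now use \eqref{gap}.
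\end{proof}

\begin{proof}[\bf Proof of Theorem A]
By Propositions \ref{lower} and \ref{upper}, the Toeplitz operator of $w\,d\theta/2\pi$ is governed by $W$. Lemma \ref{stab}(2) allows any change of the measure on a compact set.
\end{proof}

\subsection{A remark on Theorem A}
Compare the integrals \eqref{W} and \eqref{W0} on each $Q$, using \eqref{Q}. Finitely many $Q$ contribute only $O(\log(1/t))$. Thus, for every $\eps>0$ and small $t$,
$$
(1-\eps)W_0(e^\eps t)\le W(t)\le(1+\eps)W_0(e^{-\eps}t).
$$
This proves the Weyl law stated after Theorem A.

\section{Toeplitz operators on Bergman spaces}

We transfer Theorem A by fractional integration. Let $\beta=(1+\alpha)/2$ and
$$
Xf(z)=\int_0^1(1-r)^{\beta-1}f(rz)\,dr .
$$
This operator is diagonal on the monomials. Its eigenvalues and the norms $\|z^n\|_{\cA^2_\alpha}$ are both asymptotic to constant multiples of $n^{-\beta}$. Hence $X:\cA^2_\alpha\to H^2$ is invertible, and $X^*X-cI$ is compact for some $c>0$.

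Let $k$ be the outer function with $|k|^2=e^{H\circ F}|F'|^\alpha$. Then $\log k\in VMOA$. Put
$$
D_r(z)=\frac{F(z)-F(rz)}{z-rz}=\frac1{1-r}\int_r^1F'(sz)\,ds,\qquad
q(z,r)=\frac{k(z)}{k(rz)}\Big(\frac{D_r(z)}{F'(z)}\Big)^{\beta-1},
$$
with $q(0,r)=1$. The function $D_r$ has no zeros, because $F$ is univalent. Define
$$
Yg(z)=\int_0^1(1-r)^{\beta-1}q(z,r)\,g(rz)\,dr .
$$

\begin{lem}\label{frac}
The operator $Y:\cA^2_\alpha\to H^2$ is invertible, and $Y-X$ is compact.
\end{lem}

\begin{proof}
Let $u=kF'^{\,1-\beta}$. Then $\partial_z\log q=u'/u+p$, where
$$
p(z,r)=(\beta-1)\frac{D_r'(z)}{D_r(z)}-r\frac{k'(rz)}{k(rz)} .
$$
Put $L=(1-r|z|)/(1-|z|)$. We first show that
\begin{equation}\label{ker}
|q-1|+(1-r|z|)\,|qp|\le\eta(r|z|)\,L^{1/2},
\end{equation}
where $\eta$ is bounded on $[0,1)$ and tends to $0$ at $1$.

The functions $\log F'$ and $\log k$ belong to the little Bloch space. Let $\delta>0$ be small. If $r|z|$ exceeds some $r_\delta<1$, then for $r\le s<1$
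$$
\Big|\frac{F''}{F'}(sz)\Big|\le\frac\delta{1-s|z|},\qquad
\Big|\log\frac{F'(sz)}{F'(rz)}\Big|\le\delta\log L_s,\qquad
L_s:=\frac{1-r|z|}{1-s|z|}\le\min\Big(L,\frac{1-r}{1-s}\Big).
$$
The same bounds hold with $k$ in place of $F'$. Averaging over $s$ gives $D_r(z)/F'(rz)=1+O(\delta)$. Since $L_s^{1+\delta}\le L^{1/4}L_s^{3/4+\delta}$, it also gives $(1-r|z|)|D_r'/D_r|\lesssim\delta L^{1/4}$. Moreover $|\log q|\lesssim\delta(1+\log L)$, so $|q-1|\lesssim\delta L^{1/4}$. Thus the left side of \eqref{ker} is $O(\delta L^{1/2})$.

If $r|z|\le r_\delta$, then $|D_r|\asymp1$, $|D_r'|\lesssim1+|F'(z)|$ and $L\asymp1/(1-|z|)$. The functions $|F'|^{\pm1}$ and $|k|^{\pm1}$ grow more slowly than any power of $1/(1-|z|)$. This completes the proof of \eqref{ker}.

Let $Kg=(I-V_u)Yg-Xg$. Then $Kg(0)=0$, and \eqref{ker} gives
$$
|(Kg)'(z)|\le\int_0^1(1-r)^{\beta-1}L^{1/2}\Psi(rz)\,dr,\qquad
\Psi(\xi)=\eta(|\xi|)\Big(|g'(\xi)|+\frac{|g(\xi)|}{1-|\xi|}\Big).
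$$
For $z=(1-x)e^{i\theta}$ with $x\le1/2$, take $L$ as the variable of integration. We get
$$
|(Kg)'(z)|\lesssim x^\beta\int_1^{1/x}(L-1)^{\beta-1}L^{1/2}\,\Psi((1-Lx)e^{i\theta})\,dL .
$$
The Littlewood--Paley formula and Minkowski's inequality in $L^2(x\,dx\,d\theta)$ yield
$$
\|Kg\|_{H^2}\lesssim\int_1^\infty\frac{(L-1)^{\beta-1}}{L^{\beta+1/2}}\,dL\ \Big(\int_0^{2\pi}\!\!\int_0^1\Psi((1-y)e^{i\theta})^2y^{2+\alpha}\,dy\,d\theta\Big)^{1/2}.
$$
The last factor is $O(\|g\|_{\cA^2_\alpha})$. Since $\eta\to0$ at $1$, it tends to $0$ along weakly null sequences. So $K$ is compact, and $Y=(I-V_u)^{-1}(X+K)$ is a compact perturbation of $X$. Finally, $Y$ preserves the order of vanishing at $0$. It is therefore injective on all analytic functions, and hence invertible from $\cA^2_\alpha$ onto $H^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
Put
$$
A'f=kF'\cdot f\circ F,\qquad Af=kF'^{\,1-\beta}(F/z)^\beta\cdot f\circ F .
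$$
Since $2-2\beta=1-\alpha$,
$$
\|Af\|^2_{H^2}=\int_\Sigma|f|^2\,w\,|\zeta|^{2\beta}|\zeta'|\,\frac{d\theta}{2\pi}.
$$
Here $|\zeta|^{2\beta}|\zeta'|\to1$ as $\theta\to Z$. By Section 4 and Lemma \ref{stab}(2), $A^*A$ is governed by $W$.

In the formula $Xf(F(z))=F(z)^{-\beta}\int_0^{F(z)}(F(z)-\xi)^{\beta-1}f(\xi)\,d\xi$, integrate along the path $\xi=F(rz)$. For small $z$ this gives $AXf=YA'f$, and the identity extends to $\DD$ by analytic continuation. So $A'=Y^{-1}AX$ on $\cA^2_\alpha$. By Lemmas \ref{frac} and \ref{stab}(3), $A'^*A'$ is governed by $W$.

Now $A'^*A'=T_{b_0}$, where $b_0$ vanishes off $\Omega$ and
$$
b_0(F(z))=\frac{|k(z)|^2(1-|z|^2)^\alpha}{(1-|F(z)|^2)^\alpha}.
$$
By \eqref{aff}, $b_0\sim b$ near the circle. Lemma \ref{stab}(2) ends the proof.
\end{proof}

\section{Composition operators}

\begin{proof}[\bf Proof of Theorem C]
Let $\psi=\varphi^{-1}$ on $\Omega\cap\{|z|>r_0\}$. Since $\varphi$ omits the set $\partial\Omega\cap\{|z|>r_0\}$, we have $|\psi|\to1$ there. By reflection, $\chi=\psi\circ F$ extends analytically across the corresponding arcs of $\TT$, with $\chi'\ne0$. Thus $\psi$ extends continuously to this part of $\partial\Omega$. A point $\zeta$ of it is the radial limit of $\varphi$ at $\psi(\zeta)$ and at no other point. So $m_\varphi=|\psi'|\,|d\zeta|/2\pi$ there.

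Choose a positive continuous function $\kappa$ on $\partial\Omega$ which equals $|\chi'|\circ F^{-1}$ near the contact set, and put $w=(\kappa\,|(F^{-1})'|)^\alpha$. Then $\log w\in VMO$. By \eqref{JN} and \eqref{aff}, as $\theta\to Z$ and as $|z|\to1$ in $\Omega$,
\begin{equation}\label{equiv}
\hat w(\theta)^{1/\alpha}\sim\varpi(\theta)\sim|\psi'(z_\theta)|,\qquad e^{H(z)}\sim|\psi'(z)|^\alpha,\qquad1-|\psi(z)|\sim|\psi'(z)|\dist(z,\partial\Omega).
\end{equation}

A change of variables gives
$$
\|C_\varphi f\|^2=|f(\varphi(0))|^2+\langle T_bf',f'\rangle,\qquad b(z)=\sum_{\varphi(\xi)=z}\Big(\frac{1-|\xi|^2}{1-|z|^2}\Big)^\alpha .
$$
Up to finite rank, $C_\varphi^*C_\varphi$ is thus unitarily equivalent to $0\oplus T_b$. By \eqref{equiv}, $b$ has the form required in Theorem B.

Since $T_b$ is compact, the means of $b$ over hyperbolic discs of fixed radius tend to $0$. Near $z_\theta$ we have $b\asymp\hat w(\theta)$, so $\hat w\to0$. At almost every point of $Z$, the function $b$ has the positive nontangential limit $w$. So $Z$ has measure zero.

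By the proof of Theorem B and Lemma \ref{stab}(1), $C_\varphi^*C_\varphi$ is governed by $W$. Replacing $\hat w$ by $\varpi^\alpha$, we get $t_n\sim\tau_n^2$. The assertion about $H^2$ follows from Lemma \ref{stab}(3), with $X=Y$ the identity map from $H^2$ onto $\cH_1$.
\end{proof}

The proof also shows that, for a univalent symbol with $C^1$ contact, $C_\varphi$ is compact as soon as $Z$ is null and $\varpi\to0$.

\section{Composition operators with one contact point}

We recall the length-area estimates of Ahlfors and Warschawski \cite{Wa}, \cite[Chapters IV and V]{GM}. Consider a strip domain $\phi_-(x)<y<\phi_+(x)$ of width $\Theta=\phi_+-\phi_-$. The extremal distance between its cross sections at $x_1<x_2$ lies between
\begin{equation}\label{AW}
\int_{x_1}^{x_2}\frac{dx}{\Theta}\qquad\text{and}\qquad\int_{x_1}^{x_2}\frac{1+\phi_+'^2+\phi_-'^2}{\Theta}\,dx .
\end{equation}
Suppose that $\Phi$ maps the domain conformally into a horizontal strip of width one, sending sides to sides. Then this distance differs from the increment of $\re\Phi$ by at most the sum of the oscillations of $\re\Phi$ on the two cross sections.

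\begin{proof}[\bf Proof of Theorem D]
Let $\delta(t)=\gamma(t)/t$. By \eqref{g}, $t\delta'=O(\delta)$ and $\int\delta^2dt/t<\infty$. So $\delta\to0$ and $\gamma'\to0$ at $0$, and $\varphi$ has $C^1$ contact. Let $\psi=\varphi^{-1}$. After a rotation of the variable, $\psi(1)=1$.

\smallskip
\emph{The weight.} In the coordinate $x+iy=-\log\log(1/z)$, the domain $\varphi(\DD)$ is a strip domain near $z=1$. Its sides have slopes $O(\delta)$, and
$$
\Theta=\pi-2\delta+O(\delta^2),\qquad|dx|=(1+O(\delta^2))\,d\theta/\theta .
$$
Take $\Phi=\frac1\pi\log\frac{1+\psi}{1-\psi}$. By \eqref{aff}, the oscillation of $\re\Phi$ on the cross sections tends to $0$. Since $\int\delta^2d\theta/\theta<\infty$, \eqref{AW} and the Cauchy criterion give a constant $c\in(0,\infty)$ with
$$
|1-\psi(z)|\sim c\,|1-z|\,e^{-\Gamma(|1-z|)}\qquad(z\to1).
$$
By \eqref{aff} again, $|\psi'(z)|\sim ce^{-\Gamma(|1-z|)}$ as $z\to1$ nontangentially.

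We must pass from such points to $z_\theta$; we take $\theta>0$. The harmonic function $h=\arg(z\psi'/\psi)$ tends to $0$ at $1$. On the part of $\partial\Omega$ within $\theta/2$ of $\zeta(\theta)$, it is $O(\delta(\theta))$. By Beurling's estimate for harmonic measure,
$$
|h(z)|\lesssim\delta(\theta)+o(1)\big(|z-\zeta(\theta)|/\theta\big)^{1/2}\qquad(z\in\Omega,\ |z-\zeta(\theta)|<\theta/2).
$$
So $|\nabla h|\lesssim(\delta(\theta)+o(1)\sqrt{d/\theta})/d$ at the point $(1-\gamma(\theta)-d)e^{i\theta}$. Integrate over $\gamma(\theta)\le d\le\theta/10$. The conjugate function $\log|z\psi'/\psi|$ changes by $O(\delta\log(1/\delta))+o(1)=o(1)$. With \eqref{equiv}, this gives
$$
\varpi(\theta)\sim ce^{-\Gamma(|\theta|)} .
$$
In particular $C_\varphi$ is compact, and we may use $(ce^{-\Gamma(|\theta|)})^\alpha$ in place of $\hat w$.

\smallskip
\emph{The equilibrium measure.} Apply \eqref{AW} to $\DD\setminus\overline\Omega$, in the coordinate $-i\log z$, with $\im\Phi=U$. The oscillations are bounded, by the proof of Lemma \ref{flat}. Also $\gamma'^2/\gamma\lesssim\gamma/\theta^2$. Hence, for a fixed small $x_1$,
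$$
\sigma([x,x_1])=\int_x^{x_1}\frac{d\theta}{2\pi\gamma(\theta)}+O(\Gamma(x)),
$$
and the same holds for negative $\theta$. Let $t=(ce^{-\Gamma(y)})^\alpha$. An integration by parts gives
$$
W(t)=\frac\alpha{2\pi}\int_y^1\frac{\Gamma(y)-\Gamma(x)}{\gamma(x)}\,dx+O(\Gamma(y)^2).
$$
By H\"older's inequality,
$$
\Gamma(y)^3\lesssim\Big(\int_0^1\frac{\gamma^2}{x^3}dx\Big)^2\int_y^1\frac{dx}{\gamma}\lesssim\ell(t).
$$
So the error is $o(\ell(t))$. Both $W$ and the main term increase by $\gtrsim\eps\ell(t)$ when $t$ is replaced by $e^{-\eps}t$. Their inverse functions are therefore equivalent, and Theorem C gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ex}]
Let $u=\log(e/y)$. In case (1), $\Gamma(y)=\frac{2\kappa}\pi\log u$, and the integral in Theorem D is equivalent to $u^2/2\pi$. In case (2), $\Gamma(y)=\frac{2\kappa}{\pi(1-q)}(u^{1-q}-1)$, and the integral equals $\frac{u^2}{\pi(1+q)}+O(u^{1-q})$. Solving for $u$ gives both formulas.

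In case (3), the derivative of $\xi\log^\vartheta(1/\xi)$ is equivalent to $\log^\vartheta(1/|\xi|)$ at $0$. So $\varphi$ is univalent and has $C^1$ contact. Evaluating on the imaginary axis, we find
$$
\gamma(\theta)\sim\frac{\pi\vartheta\,|\theta|}{2\log(1/|\theta|)},\qquad\varpi(\theta)\sim\frac1{|g'(1)|\log^\vartheta(1/|\theta|)} .
$$
Hence $W_0(t)\sim(|g'(1)|t)^{-2/\vartheta}/4\pi^2$. Apply Theorem C and \eqref{W0}.
\end{proof}

\section{Concluding remarks}

\subsection{Arbitrary symbols on the Hardy space}

\begin{proof}[\bf Proof of Theorem E]
Let $b=N_\varphi/\log(1/|z|)$, so that $N^*_\varphi$ is the rearrangement of $b$. By \cite{Sh}, $b\to0$ as $|z|\to1$. Fix $\eps>0$, and let $t=N_\varphi^*(\eps n)$. Split the integral in the formula
$$
\|C_\varphi f\|^2=|f(\varphi(0))|^2+\frac2\pi\int|f'|^2N_\varphi\,dA
$$
according to whether $b\le t$ or $b>t$. We get $C_\varphi^*C_\varphi\le tI+K$, where $K\ge0$ and, by Karamata's theorem,
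$$
\operatorname{Tr}K\lesssim1+\int_0^{\eps n}N_\varphi^*(x)\,dx\lesssim\eps nt .
$$
So $s_n^2\le(1+C\eps)N_\varphi^*(\eps n)$. Since $N^*_\varphi$ varies slowly, $\limsup s_n^2/N^*_\varphi(n)\le1$.

For the converse, let $k_z$ be the normalized reproducing kernel. Shapiro's proof of the essential norm formula shows that $\|C_\varphi k_z\|^2\ge(1-\eps)b(z)$ when $|z|$ exceeds some $r<1$. Let $A$ be a large constant. For large $n$, the set $\{b\ge N_\varphi^*(An),\ |z|>r\}$ meets the top halves of $\gtrsim An$ dyadic Carleson boxes.

The corresponding dyadic arcs form a forest under inclusion. At least half of its vertices have at most one child. Removing that child from each such arc leaves pairwise disjoint sets, each of at least half the length of its arc. So these arcs satisfy the Carleson packing condition. Choose a point $z_j$ of our set in each of their top halves. By Carleson's embedding theorem, the Gram matrix of the $k_{z_j}$ has norm bounded by an absolute constant.

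By \cite[Theorem 1.6]{BT}, a large matrix with zero diagonal and bounded norm has a principal submatrix of proportional size and norm at most $\eps$. The proportion depends only on $\eps$ and the bound. So, if $A$ is large enough, we can keep $n$ points whose Gram matrix has norm at most $1+\eps$. Then
$$
(1+\eps)\sum_{j\le n}s_j^2\ge\sum_{j\le n}\|C_\varphi k_{z_j}\|^2\ge(1-\eps)\,n\,N_\varphi^*(An).
$$
With the upper bound, this gives $\sum_{j\le n}s_j^2\sim nN_\varphi^*(n)$. Finally, $ns_n^2\ge\sum_{n<j\le2n}s_j^2\sim nN^*_\varphi(n)$.
\end{proof}

\subsection{The role of tangency}
Theorems A--D do not cover corners or cusps on the unit circle. Tangency is used in Lemmas \ref{flat} and \ref{ess}. It also underlies the second relation in \eqref{gap}, which makes the rest of the boundary irrelevant and implies $t_n=e^{-o(\sqrt n)}$. Thus our formulas apply to rates slower than the rate $e^{-c\sqrt n}$ produced by a corner \cite{LQR1,QS}.

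\begin{thebibliography}{99}

\bibitem{AS} A. Aleman and A. G. Siskakis, \emph{An integral operator on $H^p$}, Complex Variables Theory Appl. 28 (1995), 149--158.

\bibitem{BT} J. Bourgain and L. Tzafriri, \emph{Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis}, Israel J. Math. 57 (1987), 137--224.

\bibitem{EE} O. El-Fallah and M. El Ibbaoui, \emph{Trace estimates of Toeplitz operators on Bergman spaces and applications to composition operators}, arXiv:2101.12268.

\bibitem{FM} S. D. Fisher and C. A. Micchelli, \emph{The $n$-width of sets of analytic functions}, Duke Math. J. 47 (1980), 789--801.

\bibitem{FS} S. D. Fisher and M. I. Stessin, \emph{The $n$-width of the unit ball of $H^q$}, J. Approx. Theory 67 (1991), 347--356.

\bibitem{Ga} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem{GM} J. B. Garnett and D. E. Marshall, \emph{Harmonic measure}, Cambridge University Press, 2005.

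\bibitem{JK} D. Jerison and C. Kenig, \emph{The logarithm of the Poisson kernel of a $C^1$ domain has vanishing mean oscillation}, Trans. Amer. Math. Soc. 273 (1982), 781--794.

\bibitem{LQR1} D. Li, H. Queff\'elec and L. Rodr\'{\i}guez-Piazza, \emph{Estimates for approximation numbers of some classes of composition operators on the Hardy space}, Ann. Acad. Sci. Fenn. Math. 38 (2013), 547--564.

\bibitem{LQR2} D. Li, H. Queff\'elec and L. Rodr\'{\i}guez-Piazza, \emph{A spectral radius type formula for approximation numbers of composition operators}, J. Funct. Anal. 267 (2014), 4753--4774.

\bibitem{Lu} D. H. Luecking, \emph{Trace ideal criteria for Toeplitz operators}, J. Funct. Anal. 73 (1987), 345--368.

\bibitem{Pa1} O. G. Parfenov, \emph{Asymptotics of singular numbers of imbedding operators for certain classes of analytic functions}, Math. USSR-Sb. 43 (1982), 563--571.

\bibitem{Pa2} O. G. Parfenov, \emph{Estimates of the singular numbers of the Carleson imbedding operator}, Math. USSR-Sb. 59 (1988), 497--514.

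\bibitem{Po} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{Pu} A. Pushnitski, \emph{Spectral asymptotics for Toeplitz operators and an application to banded matrices}, Oper. Theory Adv. Appl. 268, Birkh\"auser, 2018.

\bibitem{QS} H. Queff\'elec and K. Seip, \emph{Decay rates for approximation numbers of composition operators}, J. Anal. Math. 125 (2015), 371--399.

\bibitem{Sh} J. H. Shapiro, \emph{The essential norm of a composition operator}, Ann. of Math. 125 (1987), 375--404.

\bibitem{ST} J. H. Shapiro and P. D. Taylor, \emph{Compact, nuclear, and Hilbert--Schmidt composition operators on $H^2$}, Indiana Univ. Math. J. 23 (1973), 471--496.

\bibitem{To} V. Totik, \emph{Weighted approximation with varying weight}, Lecture Notes in Math. 1569, Springer, 1994.

\bibitem{Wa} S. E. Warschawski, \emph{On conformal mapping of infinite strips}, Trans. Amer. Math. Soc. 51 (1942), 280--335.

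\end{thebibliography}

\end{document}
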